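\documentclass[prd,aps,onecolumn,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\tb}{\bar 3}

\begin{document}

\title{Determining the $\Xi_c-\Xi_c'$ mixing through second order in SU(3) breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a formula for the $\Xi_c-\Xi_c'$ mixing angle that holds through second order in the strange-light quark mass difference, for any charm quark mass. The strangeness-changing vector charges connect each of $\Lambda_c$, $\Sigma_c$ and $\Omega_c$ to both $\Xi_c$ and $\Xi_c'$, and the ratio of the two amplitudes defines an angle. Each of these angles differs from the mixing angle at second order. The combination $(\theta_\Lambda+3\theta_\Sigma+2\theta_\Omega)/6$ differs from it only at third order, and symmetry guarantees this for no other weights. The ratios can be computed on one lattice ensemble from connected diagrams. They need no renormalization, and neither their size nor their sign depends on the interpolating operators. One-loop chiral perturbation theory estimates the truncation error at $0.01^\circ$, against $0.8^\circ$ for the first-order method. We also correct a factor of two and a mismatch of quark mass schemes in the existing first-order determination, whose published matrix element then gives $1.21(12)^\circ$ instead of $0.81^\circ$.
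\end{abstract}

\maketitle

\section{Introduction}

The measured semileptonic widths of $\Lambda_c$ and $\Xi_c$~\cite{BESIII,Belle} depart strongly from the ratio expected from flavor SU(3) symmetry~\cite{He}. Mixing between $\Xi_c$ and $\Xi_c'$ was proposed as an explanation, and analyses of weak decays have called for angles of $16^\circ$ to $25^\circ$~\cite{Geng,Ke}. The discrepancy persists with recent lattice form factors~\cite{Farrell}, and it may originate in the normalization mode~\cite{Geng26}.

Two lattice methods have been used to obtain the angle. Two-point functions give $(1.2\pm0.1)^\circ$~\cite{Liu2pt}, but the quantity they define depends on the interpolating operators. Liu, Wang and Zhang~\cite{LWZ} removed this dependence by computing the matrix element of the octet mass operator between SU(3) eigenstates, and reported $|\theta|=0.810(50)(200)^\circ$. Their method is of first order in the quark mass difference and leaves the sign open. A recent quark-model study finds that different definitions of the angle disagree by about $20\%$~\cite{Kim}. Earlier, Boyd, Lu and Savage computed the mixing in chiral perturbation theory, and warned that an angle read from a mass matrix may be scheme dependent unless it is tied to observables~\cite{Boyd}. We know of no operator-independent method for this angle that goes beyond first order.

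In this work we express the angle of Ref.~\cite{LWZ}, including its second-order correction, through zero-recoil matrix elements of the vector current between physical baryons. The first-order part of the idea is old. Flavor charges are protected against first-order symmetry breaking~\cite{BS,AG,FF}, and the effect of mixing on weak and vector transitions has been worked out at that order for other baryons~\cite{Karl,Ledwig}. Higher orders have been treated within the baryon octet, for vector form factors~\cite{AL,FM} and for $\Sigma$--$\Lambda$ mixing~\cite{Horsley}. The new ingredient here is an identity, Eq.~\eqref{eq:key}, obeyed by the \emph{second-order} correction to the charges. It leads to our main result, Eq.~\eqref{eq:main}. We have performed no simulation, so the second-order value of the angle and its sign remain to be computed from this formula.

Section~\ref{sec:formalism} derives the formula and its lattice implementation. Section~\ref{sec:numerics} reanalyzes the published first-order data, and Sec.~\ref{sec:HQ} estimates the truncation errors at one loop. A summary follows. The flavor algebra and the loop integrals are given in two appendices.

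\section{Theoretical Formalism}
\label{sec:formalism}

\subsection{Flavor eigenstates and mixing beyond first order}

We assume isospin symmetry, $m_u=m_d=m_l$, and omit QED. As in Ref.~\cite{LWZ}, the symmetric Hamiltonian $H_0$ has the common quark mass $m_0=(2m_l+m_s)/3$, and
\begin{equation}
H(\delta)=H_0+\delta\,V,\qquad V=\int d^3x\,\bar\psi\,y\,\psi,\qquad
y=\tfrac13\,{\rm diag}(-1,-1,2),\qquad \delta=m_s-m_l .
\end{equation}
The charges $Q_a=\int d^3x\,\psi^\dagger t^a\psi$, with $t^a=\lambda^a/2$, commute with $H_0$. Because $V$ is a pure octet,
\begin{equation}
\sum_a[Q_a,[Q_a,V]]=3V. \label{eq:octet}
\end{equation}
We also write $Q_{ij}=\int d^3x\,\psi_i^\dagger\psi_j$ for $i,j=u,d,s$.

We work in a finite periodic box with a flavor-symmetric regulator. All baryons are at rest, have $J^P=1/2^+$ and $J_z=1/2$, and are normalized to one. Time reversal combined with a rotation allows all amplitudes below to be taken real. The one dynamical assumption is that the nine antitriplet and sextet levels are isolated. That is, they are separated from all other levels at $\delta=0$, and as $\delta$ grows they meet no other level of the same isospin and strangeness. The projector $P(\delta)$ on these nine states is then analytic in $\delta$.

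Flavor is labeled by vectors in $\mathbb C^3\otimes\mathbb C^3=\tb\oplus6$. This is only a notation and involves no quark model. We need
\begin{equation}
\ket{\Lambda}=\frac{\ket{du}-\ket{ud}}{\sqrt2},\quad
\ket{\tb}=\frac{\ket{ds}-\ket{sd}}{\sqrt2},\quad
\ket{\Sigma^+}=\frac{\ket{du}+\ket{ud}}{\sqrt2},\quad
\ket{6}=\frac{\ket{ds}+\ket{sd}}{\sqrt2},
\label{eq:labels}
\end{equation}
together with $\ket{\Sigma^0}=\ket{dd}$ and $\ket{\Omega}=\ket{ss}$. The generators on this space are denoted by $T_a$ or $T_{ij}$, and
\begin{equation}
T_{su}\ket\Lambda=\ket\tb,\qquad T_{su}\ket{\Sigma^+}=\ket6,\qquad
T_{sd}\ket{\Sigma^0}=T_{ds}\ket\Omega=\sqrt2\,\ket6 . \label{eq:T}
\end{equation}
Let $W_0$ map each label to the corresponding eigenstate of $H_0$, so that $Q_aW_0=W_0T_a$.

For $\delta\neq0$ the physical states also contain excited eigenstates of $H_0$. Before a $2\times2$ rotation can be defined, the flavor eigenstates must therefore be carried into the physical subspace. We use Kato's construction~\cite{Kato}, $W'=[P',P]W$ with $W(0)=W_0$, where the prime on $W$ or $P$ means $d/d\delta$. Its solution is the unique map with this initial value that satisfies
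\begin{equation}
W^\dagger W=1,\qquad WW^\dagger=P,\qquad W^\dagger W'=0. \label{eq:Kato}
\end{equation}
The last condition says that the states follow the subspace without rotating inside it. The map $W$ preserves isospin and strangeness. Hence $W\ket\Lambda$, $W\ket{\Sigma^{0,+}}$ and $W\ket\Omega$ are the physical $\Lambda_c$, $\Sigma_c$ and $\Omega_c$, while
\begin{equation}
\begin{pmatrix}\ket{\Xi_c}\\ \ket{\Xi_c'}\end{pmatrix}
=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}
\begin{pmatrix}W\ket\tb\\ W\ket6\end{pmatrix} \label{eq:mix}
\end{equation}
defines $\theta$ to all orders. Here and below $\Xi_c$ and $\Xi_c'$ are the neutral states, with masses $M$ and $M'$.

This definition continues that of Ref.~\cite{LWZ}. By Eq.~\eqref{eq:Kato} the mass matrix ${\cal M}=W^\dagger HW$ obeys $d{\cal M}/d\delta=W^\dagger VW$, so to first order it is the matrix of $H$ between the eigenstates of $H_0$. Differentiating Eq.~\eqref{eq:mix} gives the exact relation
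\begin{equation}
\frac{d\theta}{d\delta}=\bra{\Xi_c'}\frac{d}{d\delta}\ket{\Xi_c}
=-\frac{\bra{\Xi_c'}V\ket{\Xi_c}}{M'-M}. \label{eq:flow}
\end{equation}
Integrating it numerically would require a series of ensembles, as well as disconnected diagrams at every $\delta\neq0$. The formula derived below needs neither.

With $W=W_0+\delta W_1+\delta^2W_2+\dots$, the condition $W^\dagger W'=0$ gives
\begin{equation}
W_0^\dagger W_1=0,\qquad W_0^\dagger W_2=-\tfrac12W_1^\dagger W_1 . \label{eq:W12}
\end{equation}
One could instead use the orthonormal physical states closest to those of $H_0$, which are given by $PW_0(W_0^\dagger PW_0)^{-1/2}$~\cite{dC}. This map equals $WB(B^\dagger B)^{-1/2}$ with $B=W^\dagger W_0$. By Eq.~\eqref{eq:W12}, $B$ is Hermitian and positive up to $O(\delta^3)$. The two standard constructions thus define the same $\theta$ through second order.

The sign of $\theta$ has a meaning only after the sign of the sextet has been fixed relative to the antitriplet. We fix it through the axial coupling that governs $\Sigma_c\to\Lambda_c\pi$, which is known to be nonzero:
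\begin{equation}
g\equiv\bra{\Sigma_c^0}\int d^3x\;d^\dagger\sigma^{12}u\,\ket{\Lambda_c^+}>0. \label{eq:g}
\end{equation}
Here $\sigma^{12}/2$ is the $z$ component of the quark spin.

\subsection{Determination of the mixing angle from flavor charges}

Three physical baryons can be converted into the $\Xi_c$, $\Xi_c'$ pair by a charge. We define
\begin{equation}
\ket{v_\Lambda}=Q_{su}\ket{\Lambda_c^+},\qquad
\ket{v_\Sigma}=\frac{Q_{sd}\ket{\Sigma_c^0}}{\sqrt2},\qquad
\ket{v_\Omega}=\frac{Q_{ds}\ket{\Omega_c^0}}{\sqrt2},
\end{equation}
and the amplitudes $a_X=\langle\Xi_c\ket{v_X}$ and $b_X=\langle\Xi_c'\ket{v_X}$ for $X=\Lambda,\Sigma,\Omega$. They give three angles,
\begin{equation}
\tan\theta_\Lambda=-\epsilon\,\frac{b_\Lambda}{a_\Lambda},\qquad
\tan\theta_\Sigma=\epsilon\,\frac{a_\Sigma}{b_\Sigma},\qquad
\tan\theta_\Omega=\epsilon\,\frac{a_\Omega}{b_\Omega},\qquad
\epsilon={\rm sgn}(a_\Lambda b_\Sigma\,g). \label{eq:angles}
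\end{equation}
Reversing the sign of $\ket{\Lambda_c}$, $\ket{\Sigma_c}$ or $\ket{\Omega_c}$ changes neither the ratios nor $\epsilon$. Reversing $\ket{\Xi_c}$ or $\ket{\Xi_c'}$ changes the sign of both. The angles $\theta_X$ are therefore independent of all sign choices. In the derivation we use the choices of Eqs.~\eqref{eq:mix} and \eqref{eq:g}, for which $\epsilon=1$ by continuity from $\delta=0$.

To compare $\theta_X$ with $\theta$, consider the $9\times9$ matrices $q_a=W^\dagger Q_aW$. For any map $A$ from the labels to the Hilbert space, put $D_aA=Q_aA-AT_a$. For two such maps, expanding the right-hand side shows that
\begin{equation}
[T_a,A_1^\dagger A_2]=A_1^\dagger D_aA_2-(D_aA_1)^\dagger A_2 . \label{eq:Leibniz}
\end{equation}
We have $q_a=T_a+W^\dagger D_aW$ and $D_aW_0=0$. By Eq.~\eqref{eq:Leibniz}, $W_0^\dagger D_aW_n=[T_a,W_0^\dagger W_n]$. With Eq.~\eqref{eq:W12}, the first-order term of $q_a$ vanishes, and the second-order term is $W_1^\dagger D_aW_1-\frac12[T_a,W_1^\dagger W_1]$. Using Eq.~\eqref{eq:Leibniz} again,
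\begin{equation}
q_a=T_a+\delta^2k_a+O(\delta^3),\qquad
k_a=\tfrac12\left[W_1^\dagger D_aW_1+(D_aW_1)^\dagger W_1\right]. \label{eq:k}
\end{equation}
The absence of a linear term is the Ademollo--Gatto theorem.

The matrices $k_a$ involve a sum over all excited states, since perturbation theory gives
\begin{equation}
W_1\ket i=\frac{1-P(0)}{E_i-H_0}\,V\,W_0\ket i \label{eq:W1}
\end{equation}
for a label $i$ with unperturbed energy $E_i$. This sum need not be evaluated. The resolvent commutes with $Q_a$, and $E_i$ is constant on each multiplet. Hence $D_aW_1$ is given by Eq.~\eqref{eq:W1} with $V$ replaced by $[Q_a,V]$, and Eq.~\eqref{eq:octet} implies
\begin{equation}
D^2W_1\equiv\sum_aD_aD_aW_1=3W_1 .
\end{equation}
Now apply Eq.~\eqref{eq:Leibniz} to the two terms of $k_a$. The products $(D_aW_1)^\dagger D_aW_1$ cancel between them, which leaves
\begin{equation}
\sum_a[T_a,k_a]=\tfrac12\left[W_1^\dagger D^2W_1-(D^2W_1)^\dagger W_1\right]=0 .
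\end{equation}
We have thus shown that, whatever the spectrum and couplings of the excited states,
\begin{equation}
{\cal C}\equiv\sum_a[T_a,q_a]=O(\delta^3). \label{eq:key}
\end{equation}

It remains to write $\bra6{\cal C}\ket\tb$ in terms of the three angles. Let $r_X=(a_X^2+b_X^2)^{1/2}$ and $x_X=r_X\sin(\theta_X-\theta)$. Inverting Eq.~\eqref{eq:mix} gives
\begin{equation}
\bra6q_{su}\ket\Lambda=-x_\Lambda,\qquad
\bra{\Sigma^0}q_{ds}\ket\tb=\sqrt2\,x_\Sigma,\qquad
\bra\Omega q_{sd}\ket\tb=\sqrt2\,x_\Omega, \label{eq:x}
\end{equation}
and isospin symmetry gives $\bra{\Sigma^+}q_{us}\ket\tb=x_\Sigma$. The conserved charges have $q_a=T_a$ and drop out of $\cal C$, so
$2{\cal C}=\sum_{l=u,d}\left([T_{sl},q_{ls}]+[T_{ls},q_{sl}]\right)$.
By Eq.~\eqref{eq:T} only four intermediate labels contribute:
\begin{align}
2\bra6{\cal C}\ket\tb
&=\sqrt2\,\bra{\Sigma^0}q_{ds}\ket\tb+\bra{\Sigma^+}q_{us}\ket\tb
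+\sqrt2\,\bra\Omega q_{sd}\ket\tb-\bra6q_{su}\ket\Lambda\nonumber\\
&=x_\Lambda+3x_\Sigma+2x_\Omega . \label{eq:exact}
\end{align}
This relation is exact. Equation~\eqref{eq:k} implies $r_X=1+O(\delta^2)$ and $\theta_X-\theta=O(\delta^2)$, so that $x_X=\theta_X-\theta+O(\delta^4)$. Combining Eqs.~\eqref{eq:key} and \eqref{eq:exact}, we arrive at
\begin{equation}
\boxed{\;\theta=\frac{\theta_\Lambda+3\theta_\Sigma+2\theta_\Omega}{6}+O(\delta^3)\;}
\label{eq:main}
\end{equation}
Through second order, the mixing angle is thus a combination of on-shell amplitudes. In particular it does not depend on a renormalization scheme.

The weights in Eq.~\eqref{eq:main} are forced. As shown in Appendix~\ref{app:flavor}, a single excited multiplet $R$ contributes
\begin{equation}
(\theta_\Lambda-\theta,\ \theta_\Sigma-\theta,\ \theta_\Omega-\theta)=
\frac{\alpha\beta\,\delta^2}{6}\times
\begin{cases}(-5,\,1,\,1),&R=\tb,\\ (-1,\,5,\,-7),&R=6,\end{cases}
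\label{eq:patterns}
\end{equation}
where symmetry places no constraint on $\alpha$ and $\beta$. The only weights that sum to one and annihilate both patterns are $(1,3,2)/6$. We will see in Sec.~\ref{sec:HQ} that the third-order remainder is nonzero at one loop.

The splitting $M'-M$ is numerically as small as $\delta$, but it does not appear as a denominator in the remainder. By Eq.~\eqref{eq:x}, the differences $\theta_X-\theta$ depend only on $W$, and $W$ depends only on the projector on all nine states. Its expansion is controlled by the gap to the other levels. Corrections in powers of $\delta/(M'-M)$ alone are therefore included in Eq.~\eqref{eq:main} to all orders.

\subsection{Lattice QCD calculation of the ratios}

All quantities in Eq.~\eqref{eq:angles} refer to one ensemble with $m_s\neq m_l$. Take any two zero-momentum $dsc$ interpolators $O_\alpha$ whose overlap matrix $Z_{\alpha n}=\bra0O_\alpha\ket n$, $n=\Xi_c,\Xi_c'$, is invertible. At large times their two-point matrix is
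\begin{equation}
C_{\alpha\beta}(t)=\sum_nZ_{\alpha n}Z_{\beta n}\,e^{-M_nt}.
\end{equation}
It determines the two masses, and it determines $Z$ up to the sign of each column.

Next create the baryon $X$ at time $0$, insert the spatial sum of the bare local density $\psi_i^\dagger\psi_j$ at time $t$, and place $O_\alpha$ at time $t_{\rm seq}$. For large separations,
\begin{equation}
C^X_\alpha(t_{\rm seq},t)=N_X\,e^{-M_Xt}\sum_nZ_{\alpha n}\,e^{-M_n(t_{\rm seq}-t)}\,\langle n\ket{v_X}.
\end{equation}
The constant $N_X$ contains the source overlap and the normalization of the current. It is common to both terms, so
\begin{equation}
\frac{a_X}{b_X}=\lim_{t,\;t_{\rm seq}-t\to\infty}
e^{-(M'-M)(t_{\rm seq}-t)}\,\frac{(Z^{-1}C^X)_{\Xi_c}}{(Z^{-1}C^X)_{\Xi_c'}} . \label{eq:ratio}
\end{equation}

The current changes flavor and cannot be contracted with itself, so there are no disconnected diagrams at any order in $\delta$. Its renormalization factor cancels in Eq.~\eqref{eq:ratio}, including the mass-dependent part. The $O(a)$ improvement term of its time component~\cite{Bhatt} is a spatial divergence and vanishes in the sum. No value of a quark mass enters.

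The sign $\epsilon$ requires only the sign of one further correlator, that of the axial transition in Eq.~\eqref{eq:g}. The unknown signs of the overlaps may be assigned arbitrarily, provided that the same assignment is used in every correlator. Changing one of them reverses a state and leaves Eq.~\eqref{eq:angles} unchanged. This removes the sign ambiguity of Ref.~\cite{LWZ}.

At the physical point $\Sigma_c$ decays to $\Lambda_c\pi$ in a $P$ wave, with a momentum of about $90$~MeV. In a periodic box such a two-particle state needs a momentum of at least $2\pi/L$. It therefore lies above the $\Sigma_c$ for $L\lesssim13$~fm, consistent with our assumption on the levels. An infinite-volume limit at the physical pion mass would require treating the $\Sigma_c$ as a narrow resonance.

\section{Numerical Results}
\label{sec:numerics}

We have found no lattice data for the three ratios. The published data do determine the first-order term of Eq.~\eqref{eq:main}. By Eq.~\eqref{eq:flow} it is
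\begin{equation}
\theta^{(1)}=-\frac{\delta\,V_{6\tb}}{\Delta},\qquad
V_{6\tb}=\bra6W_0^\dagger VW_0\ket\tb,\qquad \Delta=M_6-M_{\tb}. \label{eq:first}
\end{equation}
The singlet density does not connect the two multiplets, so $V$ may be replaced here by $\int d^3x\,\bar ss$. Reference~\cite{LWZ} gives $M_{\tb}=2.395(7)$~GeV, $M_6=2.500(3)$~GeV and, for relativistically normalized states, $|M^{6-\tb}_{\bar ss}|=0.131(8)$~GeV. With the normalization stated there,
\begin{equation}
|V_{6\tb}|=\frac{|M^{6-\tb}_{\bar ss}|}{2\sqrt{M_{\tb}M_6}}=0.0268(16).
\end{equation}
Two corrections are needed in converting this number into an angle.

First, Ref.~\cite{LWZ} uses $|\sin2\theta|=\delta\,|M^{6-\tb}_{\bar ss}|/(M'^2-M^2)$, which gives about half of Eq.~\eqref{eq:first}. That relation is obtained by applying an orthogonal rotation to states whose squared norms are $2M$ and $2M'$. The rotated states have the overlap $2(M-M')\sin\theta\cos\theta$, so the matrix element of $H_0$ between them cannot be dropped. It is approximately $M$ times this overlap, which is half of the full off-diagonal element $2(M^2-M'^2)\sin\theta\cos\theta$. The same relation is used in the QED estimate of Ref.~\cite{Deng}.

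Second, the unrenormalized lattice density was multiplied by a continuum mass difference, whose scale ambiguity produced the $0.2^\circ$ systematic error. The coefficient of that density in the lattice action~\cite{CLQCD} is the bare mass difference, and the product of the two needs no renormalization. The parameters listed in Ref.~\cite{LWZ} give
\begin{equation}
\delta^{\rm b}=\frac{0.2770-0.2315}{0.108~{\rm fm}}=83.1~{\rm MeV}.
\end{equation}

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{3mm}
\begin{tabular}{lccc}
\hline\hline
 & $\delta$ (MeV) & Splitting (MeV) & $|\theta^{(1)}|$\\ \hline
As published~\cite{LWZ} & 120 & 110 & $0.81(5)(20)^\circ$\\
Eq.~\eqref{eq:first} & 120 & 110 & $1.67(10)^\circ$\\
Eq.~\eqref{eq:first}, bare masses & 83.1 & 110 & $1.16(7)^\circ$\\
Eq.~\eqref{eq:first}, bare masses and lattice splitting & 83.1 & 105(8) & $1.21(12)^\circ$\\
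\hline\hline
\end{tabular}
\caption{The first-order angle from the matrix element of Ref.~\cite{LWZ}. In the last three rows the published statistical errors are propagated as if uncorrelated.}
\label{tab:first}
\end{table}

Table~\ref{tab:first} shows the effect of each step. With all inputs taken from the same ensemble,
\begin{equation}
|\theta^{(1)}|=1.21(12)^\circ .
\end{equation}
This value should be read with the following points in mind.
\begin{itemize}
\item We have taken the tabulated matrix element to be that of the bare density, in the field normalization of the action.
\item The error is statistical. The result comes from one lattice spacing, with $m_\pi=284$~MeV and nondegenerate sea quarks.
\item Two-point functions on the same ensemble give $1.00(5)^\circ$ and $1.09(6)^\circ$ in two analyses~\cite{Liu2pt}. They define a different angle, so their closeness to $\theta^{(1)}$ does not show that the second-order term is small.
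\end{itemize}

\section{Heavy Quark Symmetry Breaking and the Truncation Error}
\label{sec:HQ}

No expansion in $1/m_c$ was used in deriving Eq.~\eqref{eq:main}. In the static limit $V$ and $Q_a$ conserve the angular momentum of the light degrees of freedom, which is $0$ in the antitriplet and $1$ in the sextet. Then $\theta$ and all $\theta_X$ vanish for every $\delta$, and so does the remainder.

To estimate the remainder at finite $m_c$ we use heavy hadron chiral perturbation theory~\cite{Yan,Cho}. The leading source of spin symmetry breaking in loops is the splitting $\Delta_*$ between the spin-$3/2$ and spin-$1/2$ sextets~\cite{Boyd}. The interaction is $F^{-1}G^{ai}\partial_i\phi^a$, where heavy quark symmetry allows two couplings:
\begin{equation}
G^{ai}=g_{66}\,t^a_+\,j^i+g_{36}\,t^a_-\,d^i,\qquad
\vec j=\tfrac12(\vec\sigma_1+\vec\sigma_2),\qquad
\vec d=\tfrac12(\vec\sigma_1-\vec\sigma_2). \label{eq:G}
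\end{equation}
Here $t_\pm=t\otimes1\pm1\otimes t$ for any flavor matrix $t$, and the light angular momentum $0\oplus1$ is represented by two spins. The coupling in Eq.~\eqref{eq:g} is $g=\sqrt{2/3}\,g_{36}$.

The one-loop calculation of Appendix~\ref{app:loop} gives, without expanding in the meson mass differences,
\begin{equation}
\begin{pmatrix}\theta_\Lambda-\theta\\ \theta_\Sigma-\theta\\ \theta_\Omega-\theta\end{pmatrix}
=\frac\kappa4\left[
\begin{pmatrix}9\\-5\\3\end{pmatrix}s_\pi+
\begin{pmatrix}1\\-5\\7\end{pmatrix}s_\eta+
\begin{pmatrix}1\\1\\1\end{pmatrix}(3u_\pi-u_\eta)\right],
\qquad \kappa=\frac{2g_{66}g_{36}}{\sqrt3\,F^2}. \label{eq:loop}
\end{equation}
The loop functions are finite. To leading order in $\Delta$ and $\Delta_*$ they are, for $\phi=\pi,\eta$,
\begin{equation}
s_\phi=\frac{\Delta_*}{48\pi}\,\frac{(m_K-m_\phi)^2}{m_K+m_\phi},\qquad
u_\phi=\frac{\Delta_*\Delta}{32\pi^2}\,\rho\!\left(\frac{m_K^2}{m_\phi^2}\right),\qquad
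\rho(x)=\frac{x+1}{x-1}-\frac{2x\ln x}{(x-1)^2}-\frac{\ln x}{3}. \label{eq:su}
\end{equation}
The weights $(1,3,2)$ annihilate the first two vectors in Eq.~\eqref{eq:loop}. Equation~\eqref{eq:main} thus removes the functions $s_\phi$ entirely, including their square-root dependence on the quark masses. What remains is $\kappa(3u_\pi-u_\eta)/4$. Near $x=1$ one has $\rho(x)\simeq-(\ln x)^3/90$, so this remainder is of third order in $\delta$ and is not zero.

In the same approximation, the error of the first-order method is
\begin{equation}
\theta^{(1)}-\theta=\frac{\kappa\,\Delta_*}{64\pi^2\Delta}\,(3\ell_\pi-2\ell_K-\ell_\eta),\qquad
\ell_\phi=m_\phi^2\ln\frac{m_\phi^2}{\bar m^2}-m_\phi^2+\bar m^2, \label{eq:LOerr}
\end{equation}
where $\bar m^2=(2m_K^2+m_\pi^2)/3$. The flavor weights $(3,-2,-1)$ agree with those of Ref.~\cite{Boyd}.

For an illustration we take $m_\pi=138$~MeV, $m_K=496$~MeV, the Gell-Mann--Okubo value $m_\eta=567$~MeV, $F=92$~MeV, $\Delta_*=67$~MeV, and the difference of the multiplet averages, $\Delta=127$~MeV. The $\Sigma_c$ widths give $g\simeq0.57$~\cite{Cheng}, or $g_{36}\simeq0.7$. Guided by the quark-model relation $g_{66}=g_{36}$, we set $g_{66}g_{36}=0.5$. Then $s_\pi=89.8$~MeV$^2$, $s_\eta=2.1$~MeV$^2$ and $u_\pi=-4.1$~MeV$^2$, while $u_\eta$ is negligible. The resulting errors are listed in Table~\ref{tab:err}.

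\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{3mm}
\begin{tabular}{lccccc}
\hline\hline
Approximation & $\theta^{(1)}$ & $\theta_\Lambda$ & $\theta_\Sigma$ & $\theta_\Omega$ & Eq.~\eqref{eq:main}\\ \hline
Deviation from $\theta$ & $+0.80^\circ$ & $+0.79^\circ$ & $-0.45^\circ$ & $+0.28^\circ$ & $-0.01^\circ$\\
\hline\hline
\end{tabular}
\caption{Leading one-loop truncation errors. All entries are proportional to $g_{66}g_{36}\Delta_*/F^2$.}
\label{tab:err}
\end{table}

These entries are estimates and not bounds. The ratio $\Delta/m_\pi$ is not small, and the SU(3) splittings of the baryons inside the loops, which are of higher chiral order, have been omitted. The table nevertheless indicates that the second-order term can be comparable with $\theta^{(1)}$ itself, and that the remainder of Eq.~\eqref{eq:main} is far smaller. The prefactor cancels in this comparison of the errors.

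\section{Summary}

We have shown that the $\Xi_c-\Xi_c'$ mixing angle is fixed through second order in $m_s-m_l$ by flavor charges between physical baryons. It can be computed in three steps.
\begin{itemize}
\item Obtain the masses and overlaps of $\Xi_c$ and $\Xi_c'$ from a matrix of two-point functions.
\item On the same ensemble, evaluate the ratios in Eq.~\eqref{eq:ratio} with $\Lambda_c$, $\Sigma_c$ and $\Omega_c$ sources, and the sign of the axial $\Lambda_c\to\Sigma_c$ amplitude.
\item Form the angles in Eq.~\eqref{eq:angles} and average them with the weights $1:3:2$.
\end{itemize}
The existing lattice matrix element gives $|\theta^{(1)}|=1.21(12)^\circ$ for the first-order term. Even with a second-order correction of the size estimated here, the angle stays far below the values invoked to explain the semileptonic data.

Equation~\eqref{eq:main} holds unchanged for $\Xi_b-\Xi_b'$ mixing. The derivation of Eq.~\eqref{eq:key} used only that the levels are isolated and that the perturbation belongs to one irreducible representation. That identity therefore applies to any set of multiplets, of any compact symmetry group, that meets these two conditions.

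\appendix

\section{Flavor algebra}
\label{app:flavor}

Let $e_{ij}=\ket i\bra j$, so that $T_{ij}=(e_{ij})_+$. For $l=u,d$ we have $[e_{sl},y]=-e_{sl}$ and $[e_{ls},y]=e_{ls}$. The operator $y_+$ equals $-2/3$, $1/3$ and $4/3$ on labels with zero, one and two strange quarks. From Eq.~\eqref{eq:labels},
\begin{gather}
y_-\ket\Lambda=0,\qquad y_-\ket\tb=-\ket6,\nonumber\\
(e_{su})_-\ket\Lambda=-\ket6,\qquad
(e_{ds})_-\ket\tb=-\sqrt2\,\ket{\Sigma^0},\qquad
(e_{sd})_-\ket\tb=\sqrt2\,\ket\Omega .
\end{gather}
Suppose that, for the charge with flavor matrix $e$, the $\tb\to6$ block of $q$ is one of the operators below. Equation~\eqref{eq:x} then gives the following values of $(x_\Lambda,x_\Sigma,x_\Omega)$:
\begin{align}
[e,y]_-&:\quad -(1,1,1), \label{eq:f0}\\
y_-[e,y]_+-[e,y]_-y_+&:\quad \tfrac13(-5,1,1), \label{eq:f1}\\
y_+[e,y]_--[e,y]_+y_-&:\quad \tfrac13(-1,5,-7), \label{eq:f2}\\
\sum_{b=1}^3\left([e,t^b]_+t^b_--t^b_+[e,t^b]_-\right)&:\quad \tfrac14(9,-5,3). \label{eq:f3}
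\end{align}
For the last line, put $\tau=\sum_{b=1}^3t^b\otimes t^b$. It equals $-3/4$ on $\ket\Lambda$, $1/4$ on $\ket{\Sigma^0}$, and zero on strange labels. The operator reduces to $e_-(3/4-2\tau)$ for $e=e_{sl}$, and to $(3/4+2\tau)e_-$ for $e=e_{ls}$.

Now let the excited states form one multiplet $R=\tb$ or $6$. Identify it with a copy of the corresponding subspace of labels, with projector $\Pi_R$. By the Wigner--Eckart theorem, Eq.~\eqref{eq:W1} becomes $W_1=\Pi_RU$, with $U=\alpha y_++\beta y_-$. The real numbers $\alpha$ and $\beta$ are reduced matrix elements divided by excitation energies. Equation~\eqref{eq:k} gives
\begin{equation}
k_a=\tfrac12\left(U\,\Pi_R\,[T_a,U]-[T_a,U]\,\Pi_R\,U\right).
\end{equation}
Its $\tb\to6$ block is $\alpha\beta/2$ times the operator \eqref{eq:f1} for $R=\tb$, and $\alpha\beta/2$ times the operator \eqref{eq:f2} for $R=6$. This proves Eq.~\eqref{eq:patterns}.

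\section{The one-loop calculation}
\label{app:loop}

Tadpoles and two-meson vertices are proportional to the flavor generators, so only graphs of order $G^2$ connect the two multiplets. Let $\mu_{ab}=m_a^2\delta_{ab}$ be the meson mass matrix, and let $\Pi_n$ project on the intermediate baryon, $n=6,6^*$. For any choice of $W$ that depends covariantly on $\mu$, the $\tb\to6$ block of $W^\dagger dW$ has the form
\begin{equation}
\frac1{F^2}\sum_{n,a,b}G^{ai}\Pi_nG^{bi}\,K_n(m_a^2,m_b^2)\,d\mu_{ab},
\end{equation}
with smooth functions $K_n$. By covariance, $D_cW$ is the variation of $W$ under a flavor rotation of $\mu$. The same block of $q_c=T_c+W^\dagger D_cW$ is therefore
\begin{equation}
\frac1{F^2}\sum_{n,a,b}(-if^{cab})\,G^{ai}\Pi_nG^{bi}\,h_n(m_a^2,m_b^2),\qquad
h_n(A,B)=(B-A)K_n(A,B). \label{eq:qloop}
\end{equation}

Rotating the basis by a generator whose $\tb\to6$ block is $F^{-2}\sum_{n,a}\varphi_n(m_a^2)G^{ai}\Pi_nG^{ai}$ shifts $K_n(A,A)$ by $d\varphi_n/dA$. We can thus arrange that $K_n(A,A)=0$. Since $d\mu/d\delta$ is diagonal, this basis is the one defined by Eq.~\eqref{eq:Kato}. In it, $h_n$ has a double zero at $A=B$.

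The only graph with two meson propagators is the one in which the charge acts on the meson. In Euclidean space it contributes to $h_n$ the function
\begin{equation}
J(A,B;w_n)=\frac13\int\frac{d^4k}{(2\pi)^4}\,
\frac{2ik_0\,\vec k^2}{(ik_0+w_n)\,[(k_0-i\Delta/2)^2+\vec k^2+A]\,[(k_0+i\Delta/2)^2+\vec k^2+B]},
\end{equation}
where $w_6=\Delta/2$ and $w_{6^*}=\Delta/2+\Delta_*$. The other graphs and the change of basis add a function of $A$ plus a function of $B$. The double zero fixes these additions, with the result
\begin{equation}
h_n(A,B)=-\int_B^Adx\int_B^xdz\;\partial_x\partial_zJ(x,z;w_n). \label{eq:h}
\end{equation}

For the spin factor, let $\vec S$ be the charm spin and $\ket0$ the spin state of the antitriplet. The spin-$1/2$ sextet state is $-(2/\sqrt3)\,\vec S\cdot\vec d\,\ket0$, where the sign makes $g=+\sqrt{2/3}\,g_{36}$. On the sextet, $\Pi_{6^*}=\frac23(1+\vec S\cdot\vec j)=1-\Pi_6$. Since $j^id^i\ket0=0$ and $j^ij^kd^i\ket0=-2d^k\ket0$, the $\tb\to6$ element of $j^i\Pi_nd^i$ is $2/\sqrt3$ for $n=6^*$ and $-2/\sqrt3$ for $n=6$. Only the difference $h=h_{6^*}-h_6$ enters.

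Define $s_\phi$ and $u_\phi$ by $h(m_K^2,m_\phi^2)=s_\phi+u_\phi$ and $h(m_\phi^2,m_K^2)=s_\phi-u_\phi$. For a strangeness-changing charge with flavor matrix $e$, Eq.~\eqref{eq:qloop} becomes
\begin{equation}
\kappa\sum_{\phi=\pi,\eta}\sum_{b\in\phi}
\left\{s_\phi\left([e,t^b]_+t^b_--t^b_+[e,t^b]_-\right)+u_\phi\,[e,t^bt^b]_-\right\}.
\end{equation}
We have $t^8=-(\sqrt3/2)\,y$. Up to multiples of the identity, $\sum_{b\in\phi}t^bt^b$ equals $-3y/4$ for $\phi=\pi$ and $y/4$ for $\phi=\eta$. Equations~\eqref{eq:f0}, \eqref{eq:f2} and \eqref{eq:f3} then give Eq.~\eqref{eq:loop}.

To first order in $\Delta_*$ we need $\Delta_*\partial_wJ$. At $w\to0^+$, its leading parts that are even and odd under $A\leftrightarrow B$ follow from
\begin{align}
(\partial_wJ)_{\rm even}&=-\frac13\int\frac{d^3k}{(2\pi)^3}\frac{\vec k^2}{(\vec k^2+A)(\vec k^2+B)}
=\frac{A+\sqrt{AB}+B}{12\pi(\sqrt A+\sqrt B)}+{\rm const},\\
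(\partial_wJ)_{\rm odd}&=\frac{\Delta\,(A-B)}{2}\int\frac{d^4k}{(2\pi)^4}\frac{k^2}{(k^2+A)^2(k^2+B)^2}
=\frac{\Delta}{32\pi^2}\left[\frac{A+B}{A-B}-\frac{2AB\ln(A/B)}{(A-B)^2}\right].
\end{align}
Equation~\eqref{eq:h} subtracts $(\sqrt A+\sqrt B)/(16\pi)$ and the constant from the first line, and $\Delta\ln(A/B)/(96\pi^2)$ from the second. This yields Eq.~\eqref{eq:su}.

Finally, the self-energy integral is $-\frac13\int\frac{d^3k}{(2\pi)^3}\,\vec k^2/[2\omega(\omega+w)]$, with $\omega^2=\vec k^2+m^2$. Its derivative at $w=0$ is $m^2\ln m^2/(16\pi^2)$, plus terms at most linear in $m^2$. The flavor factor is $t^a_+t^a_-=(t^at^a)_-$, and for kaons $\sum_at^at^a$ equals $y/2$ up to a multiple of the identity. Hence
\begin{equation}
{\cal M}_{6\tb}=\frac{\kappa\,\Delta_*}{64\pi^2}
\left(3m_\pi^2\ln m_\pi^2-2m_K^2\ln m_K^2-m_\eta^2\ln m_\eta^2\right)+({\rm terms\ linear\ in\ }\delta).
\end{equation}
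At this order $\theta=-{\cal M}_{6\tb}/\Delta$, and $\theta^{(1)}$ is its linear part about $m_\phi^2=\bar m^2$. Their difference is Eq.~\eqref{eq:LOerr}.

\end{document}
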